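# A short proof of the Li–Sun theorem on the linear capacity of conditional disclosure of secrets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sun proved that every linear scheme for conditional disclosure of secrets has rate at most $(\rho-1)/(2\rho)$, where $\rho$ is a covering parameter of the instance. They also proved that this rate is attained when the qualified edges form disjoint paths and cycles. We give a short, self-contained proof of both statements. The upper bound uses only the decoders. For secret length $L$ and message length $N$, they define a homogeneous system of $(\rho-1)N$ equations in $\rho L$ unknowns, and security forces every solution to be zero. The matching scheme is a single formula. The same count also gives Li and Sun's exceptional bound $7/18$.

## 1. The theorem

Conditional disclosure of secrets (CDS) was introduced in [1]. We use the model of Li and Sun [2].

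An *instance* is a finite bipartite graph whose two sides are the possible inputs of Alice and of Bob. Each edge is either *qualified* or *unqualified*. As in [2], every vertex lies on an unqualified edge. We exclude the vacuous case in which there is no qualified edge.

A *linear scheme* over a finite field $\mathbb F$ has a uniform secret $S\in\mathbb F^L$ and an independent uniform noise vector $Z$ of any length. Each vertex $v$ has a message $X_v\in\mathbb F^N$, which is a linear function of $(S,Z)$. We require:

- **Correctness.** If $uv$ is qualified, then $(X_u,X_v)$ determines $S$.
- **Security.** If $uv$ is unqualified, then $(X_u,X_v)$ is independent of $S$.

The *rate* is $L/(2N)$. The *linear capacity* is the supremum of the rates of linear schemes.

Call a connected graph $T$ of qualified edges a *cover* if the two ends of some edge of $T$ are also joined by a path of unqualified edges whose vertices all lie in $T$. Let $\rho$ be the least number of edges in a cover. This is the parameter of [2, Definition 3]. If there is no cover, then $\rho=\infty$, and $(\rho-1)/(2\rho)$ means $1/2$.

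> **Theorem** (Li–Sun [2, Theorems 1 and 2]).
>
> **(a)** For every instance, every linear scheme has rate at most $(\rho-1)/(2\rho)$.
>
> **(b)** If every vertex lies on at most two qualified edges, then some linear scheme attains this rate. Thus the linear capacity is $(\rho-1)/(2\rho)$.

### Previous work

The case $\rho=\infty$ and one instance with $\rho=5$ were settled in [3]. The only proof of the general theorem that I know is the one in [2]. Later work on the noise rate of CDS [4] uses the same alignment lemmas.

The proof of (a) in [2] analyses the encoders. It first normalizes their noise matrices and translates correctness and security into rank conditions on projections to overlaps of noise spaces. It imports noise and signal alignment lemmas from [3]. It then bounds the intersection of $\rho+1$ noise spaces by an induction using submodularity, and finishes with a rank computation in bases adapted to that intersection.

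The proof of (b) in [2] gives and verifies two constructions. On paths, it assigns secret symbols periodically to sliding windows of noise. On cycles, it also uses a Cauchy matrix to handle the wrap-around.

### What is new

1. **A new proof of (a) by one count of unknowns and equations** (Section 2). It needs no noise spaces, subspace intersections, alignment lemmas, submodularity or choice of bases. The unqualified path plays the same role as in [2].
2. **One construction and one verification for (b)** (Section 3). The windows and their colouring come from [2, 3]. We combine the windows by polynomial evaluation, as in Stinson's decomposition construction [5]. This removes both the periodic assignment and the Cauchy matrix. It also covers cycles with fewer than $\rho$ vertices explicitly.
3. **Two by-products** (Section 4). The same count proves the bound $7/18$ of [2, Theorem 3], whose original proof, according to its authors, "does not appear to admit a simple explanation". It also extends (a) to nonlinear encoders with imperfect linear decoders.

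Arguing from linear reconstruction is a familiar idea for span programs [6] and for CDS with one-bit secrets [7]. The new ingredient here is the system (2) below. No result from the references is used in the proofs.

## 2. Proof of the upper bound

A *form* is a random variable $\mu S$, where $\mu\in\mathbb F^L$ is a fixed row vector. A form with $\mu\ne0$ is a nonconstant function of $S$, so it is not independent of $S$. Since every vertex lies on an unqualified edge, security gives:

> **(∗)** If $\mu S$ is a function of a single message, or of the two messages on an unqualified edge, then $\mu=0$.

Let $f=uv$ be a qualified edge, with $u$ on Alice's side. By correctness, $S$ vanishes on the kernel of the linear map $(S,Z)\mapsto(X_u,X_v)$. So $S$ is a linear function of $(X_u,X_v)$, which we write as

$$S=D_{f,u}X_u-D_{f,v}X_v \tag{1}$$

with fixed $L\times N$ matrices $D_{f,u}$ and $D_{f,v}$.

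Suppose that $\rho<\infty$. Let $T$ be a cover with $\rho$ edges, and let $e=ab$ be its edge whose ends are joined by the unqualified path. Any spanning tree of $T$ containing $e$ is again a cover, so by minimality $T$ is a tree.

Give each edge $f$ of $T$ an unknown row vector $\mu_f\in\mathbb F^L$. At each vertex $v$ of $T$, require that

$$\mu_fD_{f,v}\in\mathbb F^N\ \text{ is the same for all edges } f \text{ of } T \text{ at } v. \tag{2}$$

This is a homogeneous linear system with $\rho L$ unknowns. The number of equations is

$$N\sum_{v\in T}(\deg_T v-1)=N\bigl(2\rho-(\rho+1)\bigr)=(\rho-1)N.$$

We show that its only solution is zero. Given a solution, let $\lambda_v$ be the common value in (2), and put $Y_v=\lambda_vX_v$.

1. By (1), $Y_u-Y_v=\pm\mu_fS$ for each edge $f=uv$ of $T$. Since $T$ is connected, $Y_u-Y_v$ is a form for *all* vertices $u,v$ of $T$.
2. By (∗), this form is zero when $uv$ is unqualified. Following the unqualified path gives $Y_a=Y_b$.
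3. Hence $\mu_e=0$, and so $Y_a=\mu_eD_{e,a}X_a=0$.
4. Now each $Y_v=Y_v-Y_a$ is both a form and a function of $X_v$. By (∗), every $Y_v$ is zero. By Step 1, every $\mu_f$ is zero.

A homogeneous system with only the zero solution has at least as many equations as unknowns. Therefore $\rho L\le(\rho-1)N$, which is (a).

If $\rho=\infty$, take any qualified edge $f=uv$. By (1) and (∗), $\mu D_{f,u}=0$ implies $\mu=0$. Hence $L\le N$. ∎

## 3. Proof of achievability

Each connected component of the graph of qualified edges is now a cycle or a path (possibly a single vertex). Put $(L,N)=(\rho-1,\rho)$ if $\rho<\infty$, and $(L,N)=(1,1)$ otherwise. Let $\mathbb F$ be a sufficiently large finite field.

**Windows.** We list some vertex sets, called *windows*. Repeated entries count as different windows.

- If a component has at most $\rho$ vertices, list its vertex set $L$ times.
- If a component has $n>\rho$ vertices, number them $1,\dots,n$ in order and list the runs $\{i,\dots,i+\rho-1\}$. On a cycle, take the $n$ runs modulo $n$. On a path, take all nonempty intersections of such runs, $i\in\mathbb Z$, with $\{1,\dots,n\}$.

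Every vertex lies in at most $N$ windows, and every qualified edge lies in exactly $L$ windows.

**Colours.** For a window $W$, consider the graph on $W$ formed by the unqualified edges with both ends in $W$. Label its connected components by distinct elements of $\mathbb F$, and let $c_W(v)$ be the label of the component of $v$.

The ends of an unqualified edge in $W$ have the same colour. The ends of a qualified edge in $W$ have different colours. Otherwise, a qualified spanning tree of $W$ containing that edge would be a cover with $|W|-1<\rho$ edges.

**The scheme.** Regard the secret as the polynomial $s(t)=S_1+S_2t+\dots+S_Lt^{L-1}$. Give the windows distinct points $t_W\in\mathbb F$ and independent uniform noise symbols $Z_W\in\mathbb F$. Set

$$X_v=\bigl(\,Z_W+c_W(v)\,s(t_W)\,\bigr)_{W\ni v},$$

padded to length $N$ with fresh noise if necessary. This scheme is linear and has the required rate.

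**Correctness.** Let $uv$ be qualified. For each of the $L$ windows $W$ containing $u$ and $v$, subtract their two symbols and divide by $c_W(u)-c_W(v)\neq0$. This gives $s(t_W)$. These $L$ values determine the polynomial $s$.

**Security.** Let $uv$ be unqualified. Each window $W$ contributes to $(X_u,X_v)$ either nothing, one symbol, or two copies of the same symbol. That symbol is masked by its own independent uniform $Z_W$. So the distribution of $(X_u,X_v)$ does not depend on $S$. ∎

This completes the proof of the theorem.

**Remark on the field.** For finite $\rho$, the construction in [2] uses the same $L$ and $N$ and any prime field of size at least $2\rho-2$. Ours works over those fields too. The points $t_W$ need only differ for windows that share a qualified edge. Each window shares one with at most $2\rho-4$ others, so a greedy choice succeeds when $|\mathbb F|\ge2\rho-3$. Such a field also has the $\rho$ elements needed for colours, since $\rho\ge3$ in a bipartite graph.

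Over a smaller field, run the scheme over an extension field and expand each symbol in a basis. This preserves linearity and the rate, so (b) holds over every finite field.

## 4. Two by-products

This section is not needed for the theorem.

### The bound 7/18

Li and Sun show that (a) is not always tight by giving an instance with $\rho=5$ and linear capacity $7/18$ [2, Theorem 3]. Their lower bound is an explicit scheme, which we do not repeat. Their upper bound follows from the next proposition, whose hypotheses list the edges used in their proof.

**Proposition.** Suppose that an instance contains the unqualified paths $A_3B_4A_2B_3$ and $A_2B_3A_1B_2$, and the following three trees of qualified edges:

- $T$, the star with centre $B_1$ and leaves $A_1,A_2,A_3$;
- $T'$, the path $A_2B_2A_3B_3$;
- $T''$, the path $A_3B_3A_4B_4$.

Then every linear scheme satisfies $9L\le7N$, so its rate is at most $7/18$.

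*Proof.* Write the system (2) for each tree, with separate unknowns distinguished by primes. Each system has $3L$ unknowns and $2N$ equations. Add the $N$ equations

$$\lambda_{A_3}-\lambda'_{A_3}=\lambda''_{A_3}.\tag{3}$$

There are now $9L$ unknowns and $7N$ equations. We show that every solution is zero.

Steps 1, 3 and 4 of Section 2 apply to any tree of qualified edges. They show that the $Y$-values of a tree differ by forms. They also show that all unknowns of the tree vanish as soon as one $Y$-value is zero, or the $Y$-values at the ends of one of its edges agree.

By (3), the variable $Y_{A_2}-Y'_{A_2}$ differs from each $Y''_v$ by a form. This variable is a function of $X_{A_2}$. Applying (∗) along $A_3B_4A_2B_3$ gives

$$Y''_{A_3}=Y''_{B_4}=Y_{A_2}-Y'_{A_2}=Y''_{B_3}.$$

Since $A_3B_3$ is an edge of $T''$, the unknowns of $T''$ vanish.

Now (3) gives $Y_{A_3}=Y'_{A_3}$, so all the values $Y_u$ and $Y'_v$ differ by forms. Applying (∗) along $A_2B_3A_1B_2$ gives

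$$Y'_{A_2}=Y'_{B_3}=Y_{A_1}=Y'_{B_2}.$$

Since $A_2B_2$ is an edge of $T'$, the unknowns of $T'$ vanish. Finally $Y_{A_3}=Y'_{A_3}=0$, so the unknowns of $T$ vanish. ∎

### Nonlinear encoders and imperfect schemes

Section 2 used only (1) and (∗), so it proves more than (a). Let $\rho<\infty$, and let the messages $X_v\in\mathbb F^N$ be arbitrary functions of the secret and the noise. Suppose that:

- each qualified edge has a linear decoder (1) that fails with probability at most $\varepsilon$;
- no function of the two messages on an unqualified edge equals a nonzero form with probability at least $1-\rho\varepsilon$.

Then $\rho L\le(\rho-1)N$ still holds, with no error term.

Indeed, the event that all $\rho$ decoders of a smallest cover succeed has probability at least $1-\rho\varepsilon$. On that event, (1) holds for the edges of the cover. By the second assumption, (∗) is valid for identities that hold on that event, including the identity $\mu S=0$. Steps 1–4 therefore apply with every identity read on that event.
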